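\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\overline{\mathbb{F}}_p}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}

\title{Zieve's conjecture for large constellations and hypermaps\\ with bounded degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constellations and hypermaps are transitive factorizations of the identity in the symmetric group $S_n$. The Hurwitz existence problem asks which cycle types the factors can have. Song, Wen and Zhang (2026) proved that the Euler relation is the only constraint when $n$ is prime. For general $n$, Zieve conjectured that the same holds when the cycle lengths of each factor have no common divisor, apart from some Euclidean families. We prove this conjecture for all large $n$ when the cycle lengths are bounded, in every genus and for any number of factors. The main tool is a completion theorem valid in every size: a hypermap exists as soon as one can build a piece of it whose complement has prime size greater than $n/2$.
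\end{abstract}

\section{Introduction}
A map on an oriented surface can be described by a few permutations, whose cycles are its vertices, edges and faces. More generally, a transitive factorization $\sigma_1\cdots\sigma_k=id$ in $S_n$ describes a constellation, or equivalently a branched cover of the sphere \cite{LZ}. For $k=3$ it is called a hypermap. If $\sigma_i$ has cycle type $\lambda^{(i)}$, with $l(\lambda^{(i)})$ parts, then the genus $g\geq0$ is given by the Euler relation
\begin{equation}\label{eq:euler}
\sum_{i=1}^k\big(n-l(\lambda^{(i)})\big)=2n-2+2g .
\end{equation}
A list of partitions of $n$ that satisfies \eqref{eq:euler} for an integer $g\geq 0$ is a \emph{passport} of size $n$. It is \emph{realizable} if it comes from a constellation. Deciding which passports are realizable is a problem that goes back to Hurwitz.

One obstruction comes from common divisors. The relation of Fang \cite{Fang} between $m$-hypermaps and $m$-constellations reduces in genus $0$ to the fact that the two classes coincide. The coloring behind this fact shows that, if $m$ divides all parts of two partitions of a planar hypermap, then the third splits into $m$ partitions of $n/m$. For instance, $([2,2],[2,2],[3,1])$ is not realizable. Another obstruction is arithmetic. Writing $a^*$ for a suitable number of parts equal to $a$, we call
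\[
([3^*,1],[3^*,1],[3^*,1]),\qquad([2^*,1],[3^*,1],[6^*,1]),\qquad([2^*,1],[4^*,1],[4^*,1])
\]
the \emph{Latt\`es passports}. The first two are realizable exactly when $n$ has the form $x^2+xy+y^2$, and the third exactly when $n$ has the form $x^2+y^2$ \cite{PP}.

We call a partition \emph{coprime} if its parts have greatest common divisor $1$. Zieve conjectured that a passport made of coprime partitions is realizable whenever $\sum_i(1-1/\operatorname{lcm}\lambda^{(i)})\neq2$, a condition that excludes the Latt\`es passports (see \cite{Pet}). This contains the prime degree conjecture of Edmonds, Kulkarni and Stong \cite{EKS}, recently proved by Song, Wen and Zhang \cite{SWZ}. Zieve's conjecture was reduced to $k=3$ in \cite{LSX}. For composite $n$, the known results concern special shapes, such as a partition with at most two parts \cite{EKS,Pak,BP}, a partition with one non-trivial part \cite{Boc}, or certain almost regular families \cite{PP,AK}. The non-realizable triples have also been listed by computer for $n\leq31$ \cite{WLZ}.

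Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{For every $K$ there is $n_0$ such that every passport of size $n\geq n_0$ made of coprime partitions with parts at most $K$ is realizable, unless it is a Latt\`es passport.}
\end{quote}
There is no restriction on $g$ or $k$, so the planar case is included. We do not prove the conjecture for unbounded parts, and we do not make $n_0$ explicit.

The hard step in building a hypermap with prescribed degrees is to close it up exactly. Theorem~\ref{thm:completion} removes this step: it is enough to build a piece of size $n-p$, where $p>n/2$ is prime. The empty piece gives back the theorem of \cite{SWZ} for hypermaps. As in \cite{SWZ}, the proof goes through characteristic $p$. It uses the lifting of covers with bad reduction developed by Wewers \cite{Wew} and by Brezner and Temkin \cite{BT}; see also \cite{BO}. The new point is that an arbitrary combinatorial piece can be carried along with the inseparable cover. Section~\ref{sec:flat} treats passports close to a Euclidean tiling, using flat metrics in the manner of Thurston \cite{Thu}. The Latt\`es passports appear there as the only ones that lead to a binary quadratic form. Section~\ref{sec:main} builds the required pieces and concludes.

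\section{Preliminaries}

\subsection{Constellations and hypermaps}
We view a partition $\lambda$ as a multiset, with sum $|\lambda|$, and we set $v(\lambda)=|\lambda|-l(\lambda)$. A \emph{subsum} of $\lambda$ is the sum of a possibly empty sub-multiset. Permutations are composed from left to right. We do not distinguish passports that differ by their order or by copies of $[1^n]$, since this does not affect realizability.

By Riemann's existence theorem, a passport is realizable if and only if it lists the local degrees over the branch points of a connected cover of $\PP(\C)$. A hypermap with passport $(\lambda,\mu,\nu)$ is also a bipartite map with $n$ edges. Its vertices of colors $1$ and $2$ have degrees $\lambda$ and $\mu$. Its faces, of color $3$, have degrees $\nu$, the degree being half the number of sides. A third description is a map with properly $2$-colored faces, in which the vertices have degrees $2\lambda_i$ and the faces have $\mu_i$ and $\nu_i$ sides (see \cite{LZ}).

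\begin{thm}[\cite{EKS}]\label{thm:eks}
Every passport containing $[n]$ is realizable. If $n\neq4$, so is every passport containing $[n-1,1]$, except $([2^*],[2^*],[n-1,1])$.
\end{thm}

\subsection{Differentials and quadratic forms}
We need two special cases of results of Gendron and Tahar.

\begin{thm}[\cite{GT17,GT21}]\label{thm:gt}
(a) Given pole orders that are all at least $2$, and residues with sum $0$ that are not all $0$, there is a meromorphic $1$-form on $\PP(\C)$ with these poles and residues and with a single zero.

(b) Given at least three non-zero integers $m_j>-N$ with sum $N(2g-2)$, there is an $N$-differential on a curve of genus $g$ whose zeros and poles have orders $m_j$.
\end{thm}

The next statement is a classical consequence of the circle method \cite{Mal}; see \cite{HB} for a modern treatment. The degenerate case follows from the non-degenerate one by dividing by the radical. For a lattice $\Lambda$ and a prime $q$, we write $\Lambda_q=\Lambda\otimes\Z_q$.

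\begin{thm}\label{thm:circle}
Let $Q$ be a rational quadratic form of rank at least $4$ on $\Lambda$. Let $v_0\in\Lambda\otimes\Q$, let $M\geq1$ be an integer, and let $U\subset\Lambda\otimes\mathbb{R}$ be a non-empty open cone on which $Q>0$. The following holds for every large enough integer $e$. If for each prime $q$ there is $v\in v_0+\Lambda_q$ with $Q(v)=e$ and $M\in dQ_v(\Lambda_q)$, then $Q$ takes the value $e$ on $U\cap(v_0+\Lambda)$.
\end{thm}

\section{Completion of patches}\label{sec:completion}
A \emph{patch} of size $e\geq0$ is a factorization $\sigma_1\sigma_2\sigma_3=id$ in $S_e$, not necessarily transitive, in which each cycle of each $\sigma_i$ is declared \emph{open} or \emph{closed}, and each orbit contains an open cycle. If there are $o$ open and $c$ closed cycles, the \emph{cost} of the patch is $(e+o-c)/2$. By \eqref{eq:euler}, an orbit of genus $g'$ with $o'$ open cycles contributes $g'+o'-1$.

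A \emph{cap} is a patch of cost $0$, that is, a disjoint union of planar hypermaps with one open cycle each. A patch \emph{fits} in $(\lambda^{(1)},\lambda^{(2)},\lambda^{(3)})$ if, for each $i$, the lengths of the closed cycles of $\sigma_i$ form a sub-multiset of $\lambda^{(i)}$. Nothing is required of the open cycles.

\begin{thm}[Completion theorem]\label{thm:completion}
Let $D=(\lambda^{(1)},\lambda^{(2)},\lambda^{(3)})$ be a passport of size $n$ and genus $g$. Let $p$ be a prime with $n/2<p\leq n$ that is not a part of $D$. If a patch of size $e=n-p$ and cost at most $g$ fits in $D$, then $D$ is realizable.
\end{thm}

We will place the patch next to a $p$-adic perturbation of $x\mapsto x^p$, and connect the two over small discs.

\subsection{Preparing the patch}

\begin{lem}\label{lem:prepare}
Under the hypotheses of Theorem~\ref{thm:completion}, there are integers $h_j\geq2$ and a factorization of the identity in $S_e$, with open and closed cycles, whose factors are $\sigma_1',\sigma_2',\sigma_3',\pi_1,\dots,\pi_m$ in some order, such that the following hold.
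\begin{enumerate}
\item[(a)] Each orbit contains an open cycle.
\item[(b)] The partition $\lambda^{(i)}$ consists of the closed lengths of $\sigma'_i$ and of a multiset $\rho^{(i)}$. Let $W_i$ be the list formed by the parts of $\rho^{(i)}$ and the negatives of the open lengths of $\sigma_i'$. It has sum $p$ and $n_i\geq2$ terms, and no proper non-empty sublist has a sum divisible by $p$.
\item[(c)] Either $\pi_j$ consists of an open cycle of length $h_j-1$ and of closed fixed points, or it consists of closed fixed points only and $h_j=2$.
\item[(d)] We have $n_1+n_2+n_3+\sum_jh_j=p+2$.
\end{enumerate}
\end{lem}
\begin{proof}
We start with the patch itself and $m=0$. Each $W_i$ has sum $p$. If $g_0$ is the cost, then
\[
\textstyle\sum n_i+\sum h_j=(n+2-2g)-c+o=p+2-2(g-g_0).
\]

Suppose that some $W_i$ has a non-empty sublist with sum $0$, and take a minimal one, with $h$ terms. It consists of open cycles of total length $f$ and of parts of $\rho^{(i)}$ with sum $f$. We label the points so that these cycles are increasing cycles on consecutive intervals of $\{1,\dots,f\}$. Their product is $(1,2,\dots,f)\alpha$, where $\alpha$ is a cycle on the first points of the intervals. In the same way, the chosen parts form the cycle type of a permutation $(1,2,\dots,f)\alpha'$. By minimality, the two sets of first points meet only in $1$. Hence $\pi=\alpha'^{-1}\alpha$ is a cycle of length $h-1$, and it meets all the chosen open cycles.

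In $\sigma_i'$, we replace the chosen cycles by those of $(1,2,\dots,f)\alpha'$, declared closed. Just after $\sigma_i'$ we insert the factor $\pi$, with its cycle of length $h-1$ open. This removes the sublist from $W_i$. It preserves the product of the factors, property (a), and the sum displayed above.

We repeat this as long as possible. Every subsum of $W_i$ lies in $[-e,p+e]$, and $e<p$. A subsum divisible by $p$ is thus $0$ or $p$, and in the second case the complement has sum $0$. So only the trivial sublists remain. We have $n_i\geq 2$ because $p$ is not a part of $D$. Finally, we add $g-g_0$ identity factors with $h_j=2$.
\end{proof}

\subsection{Local pieces}
We identify $\C$ with $\C_p$, whose residue field is $\F$. All radii are rational powers of $p$.

\begin{lem}\label{lem:form}
There are distinct $\tau_1,\dots,\tau_m\in\F\setminus\{0,1\}$ such that the form
\[
\omega=\frac{dx}{x^{n_1}(x-1)^{n_2}\prod_j(x-\tau_j)^{h_j}}
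\]
has residue $0$ at each $\tau_j$ and a non-zero residue at $0$.
\end{lem}
\begin{proof}
Consider a form $\eta=dx/\prod_{i=1}^s(x-z_i)^{m_i}$ over $\F$, with $s\geq2$ distinct poles and $M=\sum m_i\leq p$. We claim that at least two of its residues are non-zero. Otherwise they all vanish, so $\eta=d\psi$ for a rational function $\psi$ of degree $M-s<p$ with $\psi(\infty)=0$. The order of $\psi$ at $\infty$ is at most its degree, hence prime to $p$. It is therefore equal to $M-1$, which exceeds the degree. This proves the claim.

By Theorem~\ref{thm:gt}(a), there is a form $\omega$ of the required shape over $\C_p$, with residue $0$ at each $\tau_j$. We show that $0,1,\infty,\tau_1,\dots,\tau_m$ have distinct reductions. Suppose that a finite residue class contains several of them, and rescale the smallest disc containing these to the unit disc. A multiple of $\omega$ then reduces to a form $\eta$ as above. The disc contains at most one of $0$ and $1$, so $\eta$ has at most one non-zero residue, against the claim.

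For the class of $\infty$ we use $w=1/x$. By Lemma~\ref{lem:prepare}(d), $\omega$ is a multiple of
\[
w^p\,\frac{dw}{w^{n_3}(w-1)^{n_2}\prod_j(w-1/\tau_j)^{h_j}} .
\]
The same rescaling gives a reduction $w^p\eta$ with no residue outside $0$. Its residue at $z$ is $z^p$ times that of $\eta$, so the claim is again contradicted. We can thus reduce $\omega$, and the claim shows that the reduction has a non-zero residue at $0$.
\end{proof}

On a circle $|s|=\text{const}$, we write $F\approx G$ if $|F/G-1|<1$ everywhere. A \emph{change of coordinate} is an analytic function $\approx us$, with $u$ constant. A \emph{Kummer cover} is $t=s^\kappa$ with $\kappa$ prime to $p$. Its isomorphism class is not affected by a change of the coordinate $t$. Let $a<p$ be an integer prime to $p$, and let $|p|<\delta<1$. A map of circles $t=F(s)$ is \emph{wild of type} $(a,\delta)$ if, for some constants $u$ and $u'$,
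\[
F\approx us^p,\qquad F'\approx u's^{a-1},\qquad |sF'/F|=\delta .
\]
The next lemma is the binomial normal form of \cite{BT}, in the simple case of circles.

\begin{lem}\label{lem:circles}
Two wild maps of the same type differ by changes of coordinate in the source and in the target.
\end{lem}
\begin{proof}
Fix $c$ with $|c|=\delta$, and let $F_0=s^p+cs^a$. Since $a\neq p$, we can rescale so that $|s|=1$, $F\approx s^p$ and $F'\approx acs^{a-1}$. We use the supremum norm. Let $G(s^p)$ be the sum of the terms of $F$ with exponent divisible by $p$. Then $G\approx t$, and $G^{-1}\circ F=F_0+E$ with $|E|=\varepsilon\delta$ and $\varepsilon<1$.

Given such a map $F_0+E$, set $w=-E/(acs^a)=\sum w_js^j$ and $V(t)=t\sum w_j^pt^j$. Then $|w|=\varepsilon$ and $|V|=\varepsilon^p$. Up to errors of norm at most $\varepsilon\max(\varepsilon\delta,|p|)$, we have
\[
(F_0+E)\big(s(1+w)\big)\equiv F_0+s^pw^p\equiv F_0+V(s^p)\equiv F_0+V(F_0).
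\]
After composing with the isometry $(id+V)^{-1}$, we have replaced $\varepsilon$ by at most $\varepsilon\max(\varepsilon,|p|/\delta)$. The iteration converges and brings $F$ to $F_0$.
\end{proof}

We lift the $\tau_j$ of Lemma~\ref{lem:form} to $\C_p$. Let $B=\{0,1,\infty,\tau_1^p,\dots,\tau_m^p\}$, in a line with coordinate $y$. We attach the factors $\sigma_1',\sigma_2',\sigma_3',\pi_1,\dots,\pi_m$ to these points, in this order. For $b\in B$, we set $t_b=y-b$, except that $t_\infty=1/y$. We also set
\[
a_b=p+1-n_i\ \text{ at the point of }\sigma_i',\qquad a_b=1-h_j\ \text{ at the point of }\pi_j,\qquad \delta_b(r)=r^{(a_b-p)/p}.
\]
By Lemma~\ref{lem:prepare}, each $a_b$ is less than $p$ and prime to $p$.

\begin{lem}\label{lem:center}
For $r<1$ close to $1$, the region $Z=\{|t_b|\geq r\text{ for all }b\in B\}$ has a connected unramified cover of degree $p$ that is wild of type $(a_b,|p|\delta_b(r))$ over each circle $|t_b|=r$.
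\end{lem}
\begin{proof}
Let $\varrho$ be the residue of $\omega$ at $0$. All pole orders are at most $p$, so $\omega+\varrho\,dx/(x(x-1))$ is exact. In characteristic $p$ we have $x^{p-1}(x-1)^{p-1}=x^{p-1}+x^p+\dots+x^{2p-2}$. Therefore
\[
-\varrho^{-1}x^p(x-1)^p\omega=x^{p-1}dx+d\phi,
\]
where $\phi$ has poles only at $0,1,\infty$ and the $\tau_j$. We lift the partial fraction expansion of $\phi$ and consider the map $y=x^p+p\phi(x)$. The form $dy/p$ reduces to the form above, which has no zero or pole outside these points. Let $s_b$ be $x$, $x-1$, $1/x$ or $x-\tau_j$, according to $b$. The reduction of $dt_b/p$ has order $a_b-1$ at $s_b=0$.

For $r$ close to $1$, the map thus has no critical point on the connected region $\{|s_b|^p\geq r\text{ for all }b\}$. On each boundary circle it satisfies $t_b\approx s_b^p$ and has the stated type. By Rouch\'e's theorem, it is a cover of $Z$ of degree $p$.
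\end{proof}

\begin{lem}\label{lem:tails}
For each $b\in B$ and $R>1$ close to $1$, the disc $|t|\leq R$ has a connected cover $T_b$ with the following properties. At the point of $\sigma_i'$, it is ramified only over $t=0$, with local degrees $\rho^{(i)}$. At the point of $\pi_j$, it is unramified. Over $|t|=R$, it consists of a wild map of type $(a_b,\delta_b(R))$ and of one Kummer cover of degree $\kappa$ for each open cycle of length $\kappa$ at $b$.
\end{lem}
\begin{proof}
We first give a function $\varphi$ on a smooth projective curve over $\F$, with a pole of order $p$.

For $\sigma_i'$, write $W_i=(w_1,\dots,w_d)$. We use a logarithmic form, as in \cite{BWZ}. Set $z_1=0$. The $d-2$ homogeneous equations $\sum_\alpha w_\alpha z_\alpha^j=0$, for $1\leq j\leq d-2$, have a non-zero solution in $z_2,\dots,z_d$. The equation for $j=0$ also holds. If the $z_\alpha$ took fewer than $d$ values, the Vandermonde determinant would show that the $w_\alpha$ attached to each value sum to $0$ modulo $p$. This contradicts Lemma~\ref{lem:prepare}(b), so the $z_\alpha$ are distinct. Let $\varphi=\prod(x-z_\alpha)^{w_\alpha}$. The equations say that $\varphi'/\varphi$ is a non-zero multiple of $1/\prod(x-z_\alpha)$.

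For $\pi_j$ with an open cycle, we take $\varphi=x^p+x^{1-h_j}$.

For $\pi_j$ without open cycle, we take a supersingular elliptic curve, with local parameter $1/x$ at the origin. Frobenius kills its $H^1(\OO)$, so there is a function $\varphi$, regular outside the origin, with $\varphi-x^p$ regular at the origin. The form $d\varphi$ is holomorphic. It is not zero, since otherwise $\varphi$ would be the $p$-th power of a function of degree $1$. Hence it has no zero.

In each case, $\varphi$ has the required ramification over the affine line, and its other poles have the open lengths as orders. At $x=\infty$, the leading term of $d\varphi/dx$ has exponent $a_b-1$. We lift $\varphi$ by the same formula in the first two cases. In the third, we lift the curve and use Riemann--Roch. At the prescribed zeros and poles of order prime to $p$, the lift and the reduction have the same critical multiplicity. All other critical points of the lift thus lie in the residue disc of the pole of order $p$, where $|\varphi|>1$. For $R$ close to $1$, we can take $T_b=\{|\varphi|\leq R\}$. It is a connected curve with disjoint open discs removed.
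\end{proof}

\subsection{Proof of Theorem \ref{thm:completion}}
\begin{proof}
Let $Y\to\PP(\C_p)$ be a possibly disconnected cover, branched over $B$, whose monodromy is the factorization of Lemma~\ref{lem:prepare}. Its monodromy group has order prime to $p$, since $e<p$, and the points of $B$ have distinct reductions. So $Y$ has good reduction \cite[XIII]{SGA}. In particular, over each disc $|t_b|<1$ it is a disjoint union of Kummer covers, one for each cycle at $b$.

We take $r$ and $R$ close to $1$, and define $R_b>R$ by $\delta_b(R_b)=|p|\delta_b(r)$. We consider the following covers of degree $n$.
\begin{itemize}
\item Over $Z$, the union of $Y|_Z$ and of the cover of Lemma~\ref{lem:center}.
\item For each $b$, over the annulus $R\leq|t|\leq R_b$, the union of $t=s^p+s^{a_b}$ and of one Kummer cover for each cycle at $b$. The first map is wild of type $(a_b,\delta_b(|t|))$ over each circle, so it is unramified.
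\item For each $b$, over the disc $|t|\leq R$, the union of $T_b$ and of one Kummer cover for each closed cycle at $b$.
\end{itemize}
Over each boundary circle there is exactly one wild component. By Lemma~\ref{lem:circles}, we can glue the circle $|t_b|=r$ to the outer circle of the annulus by a change of coordinate that lifts to the wild components. It also lifts to the Kummer components, cycle by cycle. We glue the disc to the inner circle in the same way.

The glued base is a smooth proper rigid curve whose reduction is a tree of lines, so it is $\PP$. By rigid GAGA, the glued finite cover is a map of smooth projective curves. It is ramified only over the centers of three discs, with local degrees $\lambda^{(1)},\lambda^{(2)},\lambda^{(3)}$. Every $T_b$ is joined to the cover of Lemma~\ref{lem:center}. Every component of $Y|_Z$ is joined to some $T_b$ through an open cycle. Each remaining piece is joined to $Y|_Z$. The cover is thus connected, and it realizes $D$.
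\end{proof}

We will use the theorem in the following form.

\begin{coro}\label{coro:ap}
Fix $M,C$ and $\delta>0$. For $n$ large, a passport with three partitions, of size $n$ and genus $g$, is realizable in each of the following cases.
\begin{enumerate}
\item[(a)] There is $e_1$ with $\gcd(n-e_1,M)=1$ such that every $e\equiv e_1\pmod M$ with $C\leq e\leq\delta n$ is the size of a fitting patch of cost at most $g$.
\item[(b)] We have $g\geq\delta n$.
\item[(c)] We have $g\geq1$, and some partition has at least $\delta n$ parts equal to $1$.
\end{enumerate}
\end{coro}
\begin{proof}
In (a), the prime number theorem in progressions gives at least four such $e$ for which $n-e$ is a prime greater than $n/2$. At most three of these primes are parts, so Theorem~\ref{thm:completion} applies. The other cases follow with $M=1$. For (b), we use $(id,id,id)$ with all cycles open, which has cost $2e$. For (c), we use $(id,\pi,\pi^{-1})$ with $\pi$ and $\pi^{-1}$ open cycles of length $e$, which has cost $1$.
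\end{proof}

\section{Nearly flat passports}\label{sec:flat}
Let $(a_1,a_2,a_3)$ be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and let $N=a_3$. We fix $g\geq0$, an integer $e_0$, and finite multisets $E_1,E_2,E_3$ of positive integers such that
\begin{equation}\label{eq:curv}
\sum_{i=1}^3\sum_{x\in E_i}\Big(1-\frac{x}{a_i}\Big)=2-2g,\qquad |E_i|\equiv e_0\pmod{a_i}.
\end{equation}
For large $e\equiv e_0\pmod N$, we complete each $E_i$ to a partition of $e$ with parts $a_i$. This gives a passport $D(e)$ of genus $g$. Let $s$ be the total number of elements $x\in E_i$ that are not divisible by $a_i$.

\begin{prop}\label{prop:flat}
Suppose that $\gcd(N,E_3)=1$, that $s\geq3$, and that $s\geq4$ if $g=0$.
\begin{enumerate}
\item[(a)] There are $j\geq1$ and $e_1\equiv e_0\pmod N$ such that $D(e)$ is realizable for all large $e\equiv e_1\pmod{N^j}$.
\item[(b)] If $\gcd(a_i,E_i)=1$ for all $i$, then $D(e)$ is realizable for all large $e\equiv e_0\pmod N$.
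\end{enumerate}
\end{prop}
\begin{proof}
Let $\zeta=\exp(2\pi\mathrm{i}/N)$ and $\OO=\Z[\zeta]$. Let $\Gamma$ be the group of maps $z\mapsto\zeta^jz+t$ with $t\in\OO$. The quotient $\C/\Gamma$ is a sphere of area $\operatorname{Im}\zeta/N$ with three cone points, of angles $2\pi/a_i$. Let $\Pi_i\subset\C$ be their preimages, with $\Pi_3=\OO$.

\emph{Flat metrics.} By Theorem~\ref{thm:gt}(b), there is a flat surface $X$ of genus $g$ with a marked point of color $i$ and angle $2\pi x/a_i$ for each $x\in E_i$, whose rotational holonomy $\chi$ takes values in $\langle\zeta\rangle$. Let $\Sigma$ be the set of marked points, and fix a geodesic triangulation with vertex set $\Sigma$. Let $V$ be the space of maps $v$ from the universal cover of $X\setminus\Sigma$ to $\C$ that are affine on each triangle and satisfy $v(\gamma z)=\chi(\gamma)v(z)+t(\gamma)$ for some constants $t(\gamma)$.

Take standard generators with $\prod\gamma_j\prod[\alpha_i,\beta_i]=1$. Then $v$ is described by the $t(\alpha_i)$, the $t(\beta_i)$, and the images $y_j$ of the vertices fixed by the $\gamma_j$. These coordinates satisfy one linear equation, which says that the relation acts trivially. The coefficient of $y_j$ in it is $1-\chi(\gamma_j)$ times a root of unity.

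Let $Q(v)$ be the signed area of the image of a fundamental domain, divided by $\operatorname{Im}\zeta/N$. Let $U$ be a small open cone around the developing map of $X$. Its points define flat metrics with the same angles as $X$. We call $v$ \emph{integral} if the $t(\alpha_i)$ and $t(\beta_i)$ lie in $\OO$ and each $y_j$ of color $i$ lies in $\Pi_i$. An integral $v\in U$ induces a branched cover $X\to\C/\Gamma$ of degree $Q(v)$, which realizes $D(Q(v))$.

\emph{Integral points.} Choose the $y_j$ arbitrarily in the correct $\Pi_i$, and set $t(\alpha_i)=t(\beta_i)=0$. The three standard rotations of $\Gamma$ have sum $0$ in its abelianization. By the congruences in \eqref{eq:curv}, the relation thus acts by an element of $[\Gamma,\Gamma]$, that is, by a translation in $(1-\zeta)\OO$. Since $\gcd(N,E_3)=1$, the coefficients of the $y_j$ of color $3$ generate this ideal. Changing only these $y_j$, we obtain an integral point $v_0\in V$.

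Let $\Lambda\subset V$ be the lattice of points with all coordinates in $\OO$. All points of $v_0+\Lambda$ are integral, and $Nv_0\in\Lambda$. Since $v_0+M\Lambda$ meets $U$ for every $M$, we have $Q(v_0)\equiv e_0\pmod N$. It remains to check the local conditions of Theorem~\ref{thm:circle}.

\emph{Primes $q\nmid N$.} Here $v_0+\Lambda_q=\Lambda_q$. The edge vectors define a surjection $v\mapsto[v]$ from $\Lambda$ to $H^1_c(X\setminus\Sigma;\OO_\chi)$, and
\[
Q(v)=\pm\frac{N}{\zeta-\bar\zeta}\,[v]\cup\overline{[v]} .
\]
The factor in front is a unit at $q$. Modulo a prime above $q$, the powers of $\zeta$ remain distinct. By Poincar\'e duality, the rank of the cup product is then the dimension of the image of $H^1_c$ in $H^1$. As $\chi$ is non-trivial, this dimension is $2g-2+s\geq2$. Since $q$ is unramified in $\OO$, the polar form of $Q$ has rank at least $4$ modulo $q$. Hence $Q$ takes every value modulo $q$ at a point with non-zero gradient, and Hensel's lemma applies. In particular, $Q$ has rank at least $4$.

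\emph{Primes $q\mid N$.} Take $v_0\in U$ and let $e_1=Q(v_0)>0$. We have $qv_0\in\Lambda_q$, so $zv_0\in v_0+\Lambda_q$ for $z\in1+q\OO_q$. The norms $z\bar z$ cover $1+N\Z_q$. Thus $Q$ takes every value $e\in e_1(1+N\Z_q)$ at such a point $v$, where $dQ_v(Nv)=2Ne$. Theorem~\ref{thm:circle} with $M=2Ne_1$ gives (a). It also gives (b) when $\gcd(e_0,N)=1$.

In the remaining case of (b), we have $a_i\mid e_0$ for some $i\in\{1,2\}$ with $a_i\in\{2,3\}$. We order the generators with color $i$ first, and let $\gamma$ be the product of those of color $i$. It is a simple closed curve with $\chi(\gamma)=1$. We now choose $v_0$ anew. We put all $y_j$ of color $i$ at a point $y$, except one with $\chi(\gamma_j)\neq1$, which we put at $y'$. We take $y'=y+1$ if $a_i=3$, and $(y,y')=(1/2,\zeta/2)$ if $a_i=2$. Up to a root of unity, $t(\gamma)=(1-\chi(\gamma_j))(y'-y)$, which is a primitive vector of $\OO$. Complete it to a $\Z$-basis $(t(\gamma),u)$.

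Let $w\in\Lambda$ have $y_j=u$ for color $i$ and all other coordinates $0$. Up to an equivariant homotopy fixing the vertices, adding $mw$ to $v_0$ amounts to cutting along $\gamma$ and inserting the parallelogram spanned by $t(\gamma)$ and $mu$. So $Q(v_0+mw)=Q(v_0)\pm mN$. Every $e\equiv e_0\pmod N$ therefore satisfies all local conditions, with $M=N$.
\end{proof}

\section{Zieve's conjecture for bounded degrees}\label{sec:main}

\begin{thm}[Main result]\label{thm:main}
For every $K$ there is $n_0$ with the following property. Let $D$ be a passport of size $n\geq n_0$ whose partitions are all coprime and have parts at most $K$. If $D$ is not a Latt\`es passport, then $D$ is realizable.
\end{thm}

We first give a direct construction for some planar passports. We then treat hypermaps, and finally constellations.

\subsection{Weighted trees}
A \emph{metric map} is a planar map with positive integer edge lengths in which all faces have even perimeter. Subdividing it into unit edges gives a hypermap, once the color of one vertex is chosen. The added vertices have degree $2$. Let $\beta$ be odd. To \emph{thicken} an edge of length $w<2c$ is to replace it by $\beta$ parallel edges of lengths $w,2c-w,\dots,w$. This creates $\beta-1$ faces of degree $c$ and does not change the other faces.

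A \emph{weighted forest} on a multiset of parts has these parts as vertices, and it may have one dangling half-edge. Edges and half-edge carry positive integer weights, and each part is the sum of its incident weights. Every weight is then a signed sum of distinct parts.

Such a forest can be built greedily. We join the current vertex to a new one, with the smaller of their two unused weights, and we restart if both are exhausted. What is left at the end is the half-edge. If all parts are at most $K$ and the last $2K$ of them equal $c$, the half-edge has weight at most $c$. For two partitions $\mu,\nu$ of $n$, the same procedure gives a forest without half-edge in which each edge joins $\mu$ to $\nu$.

The \emph{dual} of a weighted plane tree is a metric map with a vertex $u$. It has a loop of length $2w$ at $u$ for each edge of weight $w$, and a pendant edge of length $w$ for a half-edge of weight $w$. Its face degrees are the parts.

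\begin{lem}\label{lem:treecap}
Let $J$ be a multiset of parts at most $K$, let $2\leq c\leq K$, and let $\alpha$ be odd. There is a cap of size at most $|J|+(2K+\alpha)c$, congruent to $|J|$ modulo $2c$, with the following closed cycles: faces of degrees $J$, faces of degree $c$, vertices of degree $2$, and at most one vertex of color $1$ and degree $\alpha$.
\end{lem}
\begin{proof}
Build the greedy forest on $J$ followed by $2K$ parts $c$. Take the dual of each component, with $u$ open. If there is a pendant edge, thicken it into $\alpha$ edges and give color $1$ to its end.
\end{proof}

\begin{lem}\label{lem:split}
Let $u$ be a vertex of a metric map, of degree $a+\sum_{j=1}^m(2k_j-2)$ with $a\geq1$ and $k_j\geq2$. Suppose that its loops have length at least $4$, and that its other edges are consecutive and have length at least $3$. Then $u$ can be replaced by a vertex of the same color and degree $a$, together with vertices of degrees $2k_j$ and of any prescribed colors. The face degrees are unchanged, and so are the degrees and colors of the other vertices of the metric map.
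\end{lem}
\begin{proof}
Number the half-edges at $u$ in cyclic order, starting with those that are not loops. By planarity, the two ends of a loop have opposite parities. Let $I_0$ be the set of all half-edges. For $1\leq j\leq m$, let $I_j$ be the interval that starts at $j$ and has $1+\sum_{i\geq j}(2k_i-2)$ elements. These intervals are nested.

Set $\theta_0=0$. Choose $\theta_j\in\{1,2\}$ for odd $j$ and $\theta_j\in\{-1,0\}$ for even $j$, with $\theta_j$ even exactly when the $j$-th new vertex should have the color of $u$. Expand $u$ into a path $u_0\cdots u_m$, where $u_j$ receives the half-edges of $I_j\setminus I_{j+1}$ and $I_{m+1}$ is empty. Give the edge $u_{j-1}u_j$ the length $|\theta_j-\theta_{j-1}|$. For each half-edge $x$ at $u_j$, add $(-1)^x\theta_j$ to the length of its edge.

At step $j$, the changes along $I_j$ alternate in sign, and at both ends they compensate for the new edge. So the perimeters are preserved. The degrees and colors are as required. A loop changes length by at most $3$, and another edge by at most $2$, so all lengths stay positive.
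\end{proof}

\begin{prop}\label{prop:direct}
A planar passport $(\lambda,\mu,\nu)$ with $\nu$ coprime is realizable in each of the following cases.
\begin{enumerate}
\item[(a)] No subsum of $\mu$ differs by exactly $1$ from a subsum of $\nu$.
\item[(b)] No two subsums of $\nu$ differ by exactly $1$, and each of $\lambda,\mu$ has exactly one odd part. Moreover, all parts are at most $K$, and some $c\geq 2$ occurs at least $3K$ times in $\nu$.
\end{enumerate}
\end{prop}
\begin{proof}
In (a), we take the greedy forest between $\mu$ and $\nu$. In (b), let $\alpha$ and $\beta$ be the odd parts of $\lambda$ and $\mu$. We set aside $\beta-1$ parts $c$ of $\nu$ and take the greedy forest on the rest. As $n$ is odd, it has a half-edge, of odd weight at most $c$.

By hypothesis, no weight in such a forest equals $1$. The weights are not all equal, since their common value would divide all parts of $\nu$. If the forest is disconnected, there are thus different weights $w,w'$ in different components. We join these components by the stitching move of \cite{PZ}, extended to a half-edge.
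\begin{itemize}
\item Edges $xy$ and $x'y'$ of weights $w<w'$ become edges $xy'$, $x'y'$, $x'y$ of weights $w$, $w'-w$, $w$. In (a), we take $x$ and $x'$ in $\mu$.
\item A half-edge of weight $w$ at $x$ and an edge $x'y'$ of weight $w'>w$ become edges $xy'$, $x'y'$ of weights $w$, $w'-w$, and a half-edge of weight $w$ at $x'$.
\item If instead $w'<w$, they become edges $xy'$, $xx'$ of weights $w'$, $\min(w',w-w')$, and a half-edge of odd weight $|w-2w'|<w$ at $x$ or $x'$.
\end{itemize}
We end with a tree. In its dual, the loops have length at least $4$.

In (a), the vertex $u$ has degree $2+\sum(2\lambda_i-2)$ by \eqref{eq:euler}. We apply Lemma~\ref{lem:split} with $a=2$ and the parts $\lambda_i\geq2$, giving all new vertices the color opposite to that of $u$. After subdivision, all vertices with the color of $u$ have degree $2$, and we erase them. The faces are still properly $2$-colored by $\mu$ and $\nu$, since each $I_j$ with $j\geq1$ has odd length. The vertices have degrees $2\lambda_i$, so this is the required hypermap.

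In (b), the pendant edge has odd length between $3$ and $c$, and we thicken it into $\beta$ edges. By \eqref{eq:euler}, the vertex $u$ now has degree $\alpha+\sum(x-2)$, where $x$ runs over the even parts of $\lambda$ and $\mu$. Lemma~\ref{lem:split} gives a hypermap with faces $\nu$ and with the correct vertices of degree other than $2$. Its size is $n$, so the numbers of vertices of degree $2$ are also correct.
\end{proof}

\subsection{The case of hypermaps}
\begin{proof}[Proof of Theorem \ref{thm:main} for $k=3$]
Suppose that there is a sequence of counterexamples $D=(\lambda,\mu,\nu)$ with $n\to\infty$. By Corollary~\ref{coro:ap}(b), we have $g=o(n)$. We pass to a subsequence along which $g$ and the multiplicity of each part are constant or tend to infinity, and each multiplicity divided by $n$ converges. A part is \emph{abundant} if this limit is positive. We also assume that $n$ is constant modulo $12$.

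Let $a_i$ be the smallest abundant part of color $i$, and order the colors so that $a_1\leq a_2\leq a_3$. By \eqref{eq:euler}, there are $n+o(n)$ parts in total. Hence $\sum1/a_i\geq1$, and in case of equality the $a_i$ are the only abundant parts. This leaves four cases. In each of them we show that $D$ is realizable for large $n$. Our patches use a bounded number of parts that are not abundant, so they fit as long as their size is at most $\delta n$, for a small fixed $\delta$.

\medskip\noindent\emph{Case 1: $a_1=1$.}
By Corollary~\ref{coro:ap}(c), we may assume that $g=0$. By Proposition~\ref{prop:direct}(a), we may assume that a subsum of $\mu$ and a subsum of $\nu$ differ by $1$. Then some collection $J$ of parts of $\mu$ and $\nu$ has sum $n-1$. We discard subcollections with sum divisible by $a_2$ until $J$ has fewer than $a_2$ elements.

For each part $x$ of $\mu$ or $\nu$, the hypermap with passport $([1^x],[x],[x])$ gives a cap of size $x$, in which the other long cycle is open. We use these caps for the elements of $J$ and for any number of parts $a_2$. The total sizes are congruent to $n-1$ modulo $a_2$, and Corollary~\ref{coro:ap}(a) applies.

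\medskip\noindent\emph{Case 2: $(a_1,a_2,a_3)=(2,2,c)$.}
For odd $\alpha$ and $\alpha'$, join two vertices by an edge of length $w$. Attach to them $(\alpha-1)/2$ and $(\alpha'-1)/2$ loops, each bounding a face of degree $c$, and declare the outer face open. We call this cap a \emph{dumbbell}. It has size $w+(\alpha+\alpha'-2)c$, and its two odd vertices have the same color exactly when $w$ is even.

If $n$ is even, dumbbells on an odd part of $\lambda$ and an odd part of $\mu$ give all large odd sizes. If $n$ is odd and $\lambda$ or $\mu$ has two odd parts, dumbbells give all large even sizes. If $n$ is odd and $g\geq1$, the even sizes are given by a cycle with both faces open, which has cost $1$. In these situations, Corollary~\ref{coro:ap}(a) applies with $M=2$.

Otherwise $g=0$, and each of $\lambda,\mu$ has exactly one odd part. By Proposition~\ref{prop:direct}(b), we may assume that $\nu$ splits into $J^+,J^-,J^0$ with $|J^+|-|J^-|=1$. Then $n-1=2|J^-|+|J^0|$. We reduce $J^-$ and $J^0$ to fewer than $2c$ elements each, without changing their sums modulo $2c$. For $J^0$, we take the cap of Lemma~\ref{lem:treecap}. For each $x\in J^-$, and for any number of parts $x=c$, we take a cycle of length $2x$ with one open face. The total sizes are congruent to $n-1$ modulo $2c$, and Corollary~\ref{coro:ap}(a) applies.

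\medskip\noindent\emph{Case 3: $(a_1,a_2,a_3)=(2,3,c)$ with $c=3,4,5$.}
Let $G$ be the rotation group $A_4$, $S_4$ or $A_5$. The cover $\PP\to\PP/G$, with one cycle declared open, is a cap of size $|G|$ made of abundant parts. For each prime $q$ dividing both $n$ and $|G|$, we build a cap of bounded size. Its size will be prime to $q$ and divisible by the other primes dividing $|G|$.

For $q=3$ or $5$, take a part $x$ prime to $q$, of color $2$ or $3$ respectively. Let $C\subset G$ be the corresponding cyclic subgroup of order $q$. Compose $\PP/C\to\PP/G$ with $z\mapsto z^x$, branched over the images of the two fixed points of $C$. The result has size $x|G|/q$. All its cycles have the lengths $a_i$, except two of length $x$. We keep one of the right color closed and declare the other open.

For $q=2$ and $c\neq4$, the partition $\lambda$ has two odd parts, since $n$ is even. Let $H\subset G$ be a Klein four-group. The passport of $\PP/H\to\PP/G$ is $([1^3],[3],[3])$ or $([2^6,1^3],[3^5],[5^3])$. Take the dumbbell on the two odd parts with $w=1$ and inner faces of degree $2$. We view it as a cover of $\PP/H$ branched over the three points of local degree $1$. The composite is a cap whose size is an odd multiple of $3$ or $15$ respectively.

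For $q=2$ and $c=4$, let $H\subset G$ have order $8$. The passport of $\PP/H\to\PP/G$ is $([2,1],[3],[2,1])$. Take the cap of Lemma~\ref{lem:treecap}, with $\alpha$ an odd part of $\lambda$ and $J$ a single odd part of $\nu$. We place its three branch points, in order, at the part $1$ of color $1$, the part $2$ of color $3$, and the part $1$ of color $3$. The composite is a cap whose size is an odd multiple of $3$.

These caps use different non-abundant parts. If $e_1$ is their total size, then $n-e_1$ is prime to $|G|$. Adding copies of $\PP\to\PP/G$, we apply Corollary~\ref{coro:ap}(a) with $M=|G|$.

\medskip\noindent\emph{Case 4: $(a_1,a_2,a_3)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.}
The parts of color $i$ other than $a_i$ satisfy \eqref{eq:curv} with $e_0=n$. Suppose first that these parts and $g$ are constant along the sequence. Coprimality gives $s\geq3$, so Proposition~\ref{prop:flat}(b) applies unless $g=0$ and $s=3$. In that situation, each color $i$ has exactly one part not divisible by $a_i$. These three parts contribute at most $2$ to \eqref{eq:curv}, and any other term is negative. So they all equal $1$ and there is no other term. Then $D$ is a Latt\`es passport, which is excluded.

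Otherwise, by \eqref{eq:curv}, either $g\to\infty$, or some part $x_0<a_{i_0}$ of some color $i_0$ has multiplicity tending to infinity. If $g\to\infty$, we set $x_0=1$ and $i_0=3$. We choose bounded $E_1\subset\lambda$, $E_2\subset\mu$ and an integer $e_0$ such that
\[
|E_1|\equiv e_0\pmod{a_1},\qquad |E_2|\equiv e_0\pmod{a_2},\qquad \gcd(n-e_0,N)=1 .
\]
To do so, we take $E_i$ empty if $\gcd(n,a_i)=1$. If not, we take one odd part when $a_i$ is even, and one or two parts with sum $1$ modulo $3$ when $a_i=3$. We also choose a bounded $E_3\subset\nu$ with $\gcd(N,E_3)=1$.

We add $L$ copies of $x_0$ to $E_{i_0}$, where $L$ is a large fixed multiple of $N$. We then add to $E_3$ the positive integer $\kappa$ that makes the sum in \eqref{eq:curv} equal to $2$. The congruence for $E_3$ follows from the other two, because $\sum(|E_i|-e_0)/a_i$ is an integer. Proposition~\ref{prop:flat}(a) gives planar hypermaps with these parts in all large sizes $e\equiv e_1\pmod{N^j}$. We declare $\kappa$ open. If $g\to\infty$, we also declare the $L$ added cycles open, at cost $L\leq g$. Corollary~\ref{coro:ap}(a) applies with $M=N^j$.
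\end{proof}

\subsection{From hypermaps to constellations}
We now reduce the number of partitions while controlling their parts. We use the merging operation of \cite{EKS}. Suppose that $v(\lambda)+v(\mu)=n-t$ with $t\geq1$. There is then a bipartite forest with $t$ components and vertex degrees $\lambda$ and $\mu$. Indeed, a bipartite multigraph with these degrees that has a cycle is disconnected. We can then merge two components by a \emph{swap}, which replaces an edge $xy$ of the cycle and an edge $x'y'$ of another component by $xy'$ and $x'y$.

Draw the forest in the plane, and let $\nu$ list the numbers of edges of its components. A permutation of type $\nu$ is then a product of permutations of types $\lambda$ and $\mu$. \emph{Merging} $\lambda$ and $\mu$ into $\nu$ preserves the genus of a passport. If the merged passport is realizable, so is the original one.

\begin{lem}\label{lem:many}
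Let $D$ consist of $k\geq3$ non-trivial partitions, none equal to $[2^*]$, with values $v_1\leq\dots\leq v_k$ of $v$. If $k\geq4$, $n>4$ and $v_1+v_2\geq n-1$, then $D$ is realizable. It is also realizable if $g\geq\delta n$ and $n$ is large in terms of $\delta$.
\end{lem}
\begin{proof}
For the first claim, let $\nu$ be $[n]$ or $[n-1,1]$, so that $v_1+v_2+v(\nu)$ is even. Both $(\lambda^{(1)},\lambda^{(2)},\nu)$ and $(\nu,\lambda^{(3)},\dots,\lambda^{(k)})$ are passports. They are realizable by Theorem~\ref{thm:eks}, and the two factorizations combine after conjugation.

For the second claim, we merge the first two partitions repeatedly, until the first claim or Corollary~\ref{coro:ap}(b) applies. We can avoid creating $[2^*]$. Indeed, a forest whose components all have two edges has centers of both colors, and one swap creates a component with three edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\geq4$]
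Consider a sequence of counterexamples with $n\to\infty$. By Lemma~\ref{lem:many}, we have $g=o(n)$. While $k>4$ and two partitions move fewer than $n$ points in total, we merge them with disjoint supports. The new partition has parts at most $K$ and contains $1$. At the end, $k=4$ or all partitions but one have $v\geq n/4$, so $k$ is bounded. We may thus assume that $k$ is constant, and minimal among all such sequences for all values of $K$. We pass to a subsequence and define abundant parts as before.

Suppose first that two partitions satisfy $v(\lambda)+v(\mu)\leq(1-\delta)n$ for a fixed $\delta>0$, with $v(\mu)\leq v(\lambda)$. Then $\mu$ has at least $\delta n$ parts $1$. Let $a$ be an abundant part of $\lambda$, and let $b\geq2$ be a part of $\mu$. Using leaves from $\mu$, we first build stars centered on at most $K$ parts of $\lambda$ with no common divisor. We also build two stars with $a$ edges, and a tree with $ab$ edges in which $b$ is joined to $b$ parts $a$.

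On the remaining parts we take a forest that minimizes the sum of the squared sizes of its components. Some component has at most $2/\delta$ edges. A large enough tree with degrees at most $K$ has an edge with more than $2/\delta$ edges on each side. Swapping it with an edge of the small component would decrease the sum. So the merged partition has bounded parts. It is coprime, and it is not of the form $[x^*,1]$, since it contains $a,a,ab$. This gives counterexamples with $k-1$ partitions, a contradiction.

Hence $v_i+v_j\geq n-o(n)$ for all $i\neq j$. Since $\sum v_i=2n+o(n)$, we have $k=4$ and $v_i\sim n/2$ for all $i$. In each partition, either $2$ is the only abundant part, or both $1$ and some part at least $3$ are abundant. By Lemma~\ref{lem:many}, we have $v_1+v_2=n-t$ with $t\geq1$ and $t=o(n)$.

We merge $\lambda^{(1)}$ and $\lambda^{(2)}$ into a partition $\nu$ with $t-1$ parts at most $K$ and one large part. If $1$ is abundant in one of them, we use $t-1$ stars. If not, we use $t-1$ paths with one or two edges. There are enough leaves for this, because the sum of $2-x$ over their parts is $2t$. The remaining parts form one tree.

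It remains to realize $(\lambda^{(3)},\lambda^{(4)},\nu)$. We place each small face, of degree $\gamma$, inside a planar piece that behaves as a single vertex.
\begin{itemize}
\item Suppose that $1$ is abundant in one of the two partitions, say $\lambda^{(3)}$. Take abundant parts $x\geq3$ of $\lambda^{(3)}$ and $y\geq2$ of $\lambda^{(4)}$. Bound the face by a cycle with $\gamma$ vertices of each kind, and attach $y-2$ leaves outside each vertex of the second kind. The piece behaves as a vertex of degree $\gamma(x-2)$.
\item Otherwise $2$ is abundant in both. Bound the face by a loop of length $2\gamma$ at a vertex of degree $x\geq3$, which then behaves as a vertex of degree $x-2$. A part $x$ can receive $\lfloor(x-1)/2\rfloor$ loops. By \eqref{eq:euler}, the sum of $x-2$ over the parts of $\lambda^{(3)}$ and $\lambda^{(4)}$ is $2t-4+4g$. At least two of these parts are odd, so there is room for $t-1$ loops.
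\end{itemize}
These pieces use $o(n)$ abundant parts. Contracting them leaves a passport of genus $g$ with a single face, which is realizable by Theorem~\ref{thm:eks}. Expanding the pieces again realizes $(\lambda^{(3)},\lambda^{(4)},\nu)$, the final contradiction.
\end{proof}

Theorem~\ref{thm:completion} places no bound on the parts. We used the bound to find patches whose sizes fill a long arithmetic progression. When a partition has very few parts, there may be no patch of a suitable size, and the full conjecture of Zieve remains open.

\end{document}
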